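# Hurewicz sets are productively Menger in the Hechler model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repovš and Zdomskyy proved that in the Laver model, where $\mathfrak c=\aleph_2$, the Hurewicz, productively Hurewicz and productively Menger sets of reals coincide. We obtain this conclusion with arbitrarily large continuum, by a ccc forcing over any ground model: a finite support iteration of Hechler forcing. In the other direction, we show that $\mathfrak p=\mathfrak c$, and hence CH, yields a productively Hurewicz set that is not productively Menger. This answers their question. Finally, we characterize the productively Menger sets under $\mathfrak b=\mathfrak d$ and deduce that they are productively Scheepers, answering a question of Kładź-Duda, Szewczak and Zdomskyy.

## 1. Introduction

### Definitions

We identify $2^\omega$ with $\mathcal P(\omega)$, and infinite subsets of $\omega$ with their increasing enumerations. A *set of reals* is a space homeomorphic to a subspace of $2^\omega$. For cardinal characteristics see [3].

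An *array* for a space $Z$ is a family $(U_{n,k})_{n,k\in\omega}$ of open sets with $Z\subseteq\bigcup_kU_{n,k}$ for every $n$. The sets may be taken open in $Z$ or in an ambient space. For $h\in\omega^\omega$ put
$$I_h(z)=\Big\{n: z\in\bigcup_{k\le h(n)}U_{n,k}\Big\}.$$
A *semifilter* is a nonempty family $S\subseteq[\omega]^\omega$ closed under almost supersets. A Lindelöf space $Z$ is

- *$S$-Menger* if for every array there is $h$ with $I_h(z)\in S$ for all $z\in Z$;
- *Scheepers* if for every array there is $h$ such that $\bigcap_{z\in a}I_h(z)$ is infinite for all nonempty finite $a\subseteq Z$.

For $S=[\omega]^\omega$ we get the *Menger* property, and for the filter of cofinite sets we get the *Hurewicz* property. We call the Scheepers property and all the $S$-Menger properties *Menger-type properties*. Each follows from the Hurewicz property and implies the Menger property. For a free ultrafilter $\mathcal U$, every $\mathcal U$-Menger space is Scheepers.

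A set of reals $X$ is *productively* $\mathsf P$ if $X\times Y$ has $\mathsf P$ for every set of reals $Y$ with $\mathsf P$. Productivity in other classes of spaces is defined in the same way.

### Previous results

In the Laver model, the product of two Hurewicz sets of reals is Menger (Repovš–Zdomskyy [8]) and even Hurewicz (Zdomskyy [13]). The strongest result of this kind is [10, Theorem 1.1]: in the Laver model, every Lindelöf product of a Hurewicz space and a Menger space is Menger. Consequently, the Hurewicz, productively Hurewicz and productively Menger sets of reals coincide there.

To my knowledge, the Laver model is the only model in which the Hurewicz property has been shown to be preserved by products of sets of reals. It satisfies $\operatorname{cov}(\mathcal M)=\aleph_1$ and $\mathfrak b=\mathfrak c=\aleph_2$. Preservation fails under CH [4], under Martin's Axiom (see [8]), and in the Miller model [9].

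Under $\mathfrak b=\mathfrak d$, productively Menger sets are productively Hurewicz (Szewczak–Tsaban [11, Theorem 4.8]). By [10, Theorem 1.2], the converse fails after adding $\aleph_1$ Cohen reals to a model of CH. That paper asks whether CH alone suffices.

Kładź-Duda, Szewczak and Zdomskyy [5] showed that the same example is not productively $\mathcal U$-Menger for some ultrafilter $\mathcal U$. They also proved that, under $\mathfrak b=\mathfrak d$ and in the class of hereditarily Lindelöf spaces, productively Menger spaces are productively $\mathcal U$-Menger for all ultrafilters $\mathcal U$. They left open whether such spaces are productively Scheepers [5, Figure 1].

### New results

**Theorem A.** *Let $\kappa$ be an uncountable regular cardinal with $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$. After the finite support iteration of Hechler forcing of length $\kappa$, we have $\operatorname{add}(\mathcal M)=\mathfrak b=\mathfrak c=\kappa$, and the following hold.*

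1. *If $X,M\subseteq2^\omega$ are disjoint, $X$ is Hurewicz and $M$ is Menger, then $X$ is covered by fewer than $\mathfrak b$ compact sets disjoint from $M$.*
2. *Let $\mathsf P$ be a Menger-type property. If $X$ is a Hurewicz space, $Y$ is a space with $\mathsf P$, and $X\times Y$ is Lindelöf, then $X\times Y$ has $\mathsf P$.*
3. *The Hurewicz, productively Hurewicz and productively Menger sets of reals coincide.*

In any ground model, $\kappa=(\mu^{\aleph_0})^+$ satisfies the hypothesis for every infinite $\mu$. Under CH one may take any $\kappa=\aleph_n$ with $2\le n<\omega$.

**Theorem B.** *Assume $\mathfrak p=\mathfrak c$. There are sets of reals $X,Y$ such that $X$ is productively Hurewicz, all finite powers of $Y$ are Rothberger, $Y$ is $\mathcal U$-Menger for some free ultrafilter $\mathcal U$, and $X\times Y$ is not Menger.*

Thus CH, and also Martin's Axiom, gives a productively Hurewicz set that is not productively Menger, Scheepers or $\mathcal U$-Menger. By Theorem A, the hypothesis $\mathfrak p=\mathfrak c$ cannot be weakened to $\operatorname{add}(\mathcal M)=\mathfrak c$.

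Say that $A\subseteq 2^\omega$ is *$\mathfrak d$-concentrated on* $M\subseteq2^\omega$ if $|A|\ge\mathfrak d$ and $|A\cap F|<\mathfrak d$ for every compact $F$ disjoint from $M$.

**Theorem C.** *Assume $\mathfrak b=\mathfrak d$. For $X\subseteq2^\omega$ the following are equivalent.*

1. *$X$ is productively Menger.*
2. *No subset of $X$ is $\mathfrak d$-concentrated on a Menger set disjoint from $X$.*
3. *$X$ is productively $\mathsf P$ for every Menger-type property $\mathsf P$.*

*If $\mathfrak b=\mathfrak c$, they are also equivalent to:*

4. *For every Menger set $M\subseteq2^\omega\setminus X$, the set $X$ is covered by fewer than $\mathfrak b$ compact sets disjoint from $M$.*

*Under $\mathfrak b=\mathfrak d$, the implication $(1)\Rightarrow(3)$ also holds in the class of hereditarily Lindelöf spaces.*

The last assertion answers the question from [5]. Together with [10] and Lemma 2.4 below, Theorem C also shows that items (1) and (2) of Theorem A hold in the Laver model.

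## 2. Preliminaries

Fix a Menger-type property $\mathsf P$ and an array. We call a function $h$ as in the definition of $\mathsf P$ a *$\mathsf P$-witness on $Z$*. Two facts are immediate:

- If $h$ is a witness on $Z$ and $h\le^*h'$, then so is $h'$.
- A function is a witness on $Z$ if and only if it is a witness on every finite subset of $Z$.

In particular, the Menger and Hurewicz properties are preserved by countable unions. We also use the standard facts that sets of reals of size less than $\mathfrak d$ are Menger, that Menger subspaces of $\omega^\omega$ are not dominating, and that Hurewicz subspaces of $\omega^\omega$ are bounded [4].

A map $\Phi$ from $Z$ to the compact subsets of a space is *cusco* if $\{z:\Phi(z)\subseteq O\}$ is open for every open $O$. Its *image* is $\bigcup_{z\in Z}\Phi(z)$. The first two lemmas are well known.

**Lemma 2.1.** *Menger-type properties are preserved by cusco images. In particular, they are preserved by continuous images, closed subspaces, and products with compact spaces.*

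*Proof.* Given an array $(U_{n,k})$ for the image, the sets $U'_{n,k}=\{z:\Phi(z)\subseteq\bigcup_{j\le k}U_{n,j}\}$ form an array for $Z$. For this array, $I'_h(z)\subseteq I_h(w)$ whenever $w\in\Phi(z)$. The Lindelöf property transfers in the same way, using finite unions of members of a cover. ∎

**Lemma 2.2.** *Let $L_0\subseteq L_1\subseteq\cdots$ be compact subsets of $2^\omega$ disjoint from $Z\subseteq2^\omega$.*

(a) *If $Z$ is Menger, there are clopen sets $A_i\supseteq L_i$ with $Z\cap\bigcap_{i\ge j}A_i=\emptyset$ for all $j$.*

(b) *If $Z$ is Hurewicz, it is covered by countably many compact sets disjoint from $\bigcup_iL_i$.*

*Proof.* Write $2^\omega\setminus L_i=\bigcup_kU_{i,k}$ with $U_{i,k}$ clopen. Take a witness $h$ on $Z$ and put $A_i=2^\omega\setminus\bigcup_{k\le h(i)}U_{i,k}$. This gives (a). For (b), use the compact sets $2^\omega\setminus\bigcup_{i\ge j}A_i$, $j\in\omega$. ∎

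The next lemma reduces products to separation. It is a variant of the projection argument in [10, Section 2].

**Lemma 2.3.** *Let $X,Y\subseteq2^\omega$, where $Y$ has the Menger-type property $\mathsf P$. Let $(U_{n,k})$ be an array for $X\times Y$ consisting of open subsets of $2^\omega\times2^\omega$. Put*
$$O=\bigcap_n\bigcup_kU_{n,k},\qquad M=\{x\in2^\omega:\{x\}\times Y\not\subseteq O\}.$$

(a) *$M$ is Menger and disjoint from $X$. If $Y$ is Hurewicz, so is $M$.*

(b) *If $F$ is compact and disjoint from $M$, the array has a $\mathsf P$-witness on $F\times Y$.*

(c) *If $X$ is covered by fewer than $\mathfrak b$ compact sets disjoint from $M$, the array has a $\mathsf P$-witness on $X\times Y$.*

*Proof.* (a) We have $X\times Y\subseteq O$. The set $M$ is the projection of $(2^\omega\times Y)\setminus O$, which is an $F_\sigma$ subset of $2^\omega\times Y$.

(b) The space $F\times Y$ has $\mathsf P$ and is contained in $O$.

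(c) Close the family of compact sets under finite unions. For each member $F$ choose a witness $h_F$ on $F\times Y$, and take $h$ with $h_F\le^*h$ for all $F$. Every finite subset of $X\times Y$ lies in some $F\times Y$, so $h$ is a witness on $X\times Y$. ∎

The following reduction to sets of reals uses an idea from [12], as in [8, 10].

**Lemma 2.4.** *Let $X,Y$ be spaces with $X\times Y$ Lindelöf, and let $\mathsf P$ be a Menger-type property. Suppose $X'\times Y'$ has $\mathsf P$ whenever $X'$ and $Y'$ are sets of reals that are cusco images of $X$ and $Y$, respectively. Then $X\times Y$ has $\mathsf P$.*

*Proof.* Let $(U_{n,k})$ be an array for $X\times Y$. For each $n$, cover $X\times Y$ by open rectangles $A_{n,j}\times B_{n,j}\subseteq U_{n,k(n,j)}$, $j\in\omega$. Put
$$a_x=\{(n,j):x\in A_{n,j}\},\qquad b_y=\{(n,j):y\in B_{n,j}\}.$$

The map $\Phi(x)=\{a\subseteq\omega\times\omega:a\supseteq a_x\}$ is cusco. Indeed, if $\Phi(x)\subseteq O$ with $O$ open, compactness gives a finite $e\subseteq a_x$ with $\{a:a\supseteq e\}\subseteq O$. Then $\Phi(x')\subseteq O$ for all $x'\in\bigcap_{(n,j)\in e}A_{n,j}$.

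Let $X'$ be the image of $\Phi$, and define $Y'$ similarly. The sets $U'_{n,j}=\{(a,b):(n,j)\in a\cap b\}$ form an array for $X'\times Y'$. Let $h'$ be a $\mathsf P$-witness for it, and put $h(n)=\max_{j\le h'(n)}k(n,j)$. Then $I_h(x,y)\supseteq I'_{h'}(a_x,b_y)$ for all $x,y$, so $h$ is a $\mathsf P$-witness on $X\times Y$. ∎

## 3. Hechler iterations: proof of Theorem A

Hechler forcing $\mathbb D$ consists of the pairs $(s,f)\in\omega^{<\omega}\times\omega^\omega$. We have $(t,g)\le(s,f)$ if $t\supseteq s$, $g\ge f$ pointwise, and $t(i)\ge f(i)$ for $|s|\le i<|t|$.

Let $\mathbb P_\delta$ be the finite support iteration of $\mathbb D$ of length $\delta$, with generic filter $G_\delta$. It is ccc, and $\mathbb P_\delta=\bigcup_{\alpha<\delta}\mathbb P_\alpha$ for limit $\delta$.

Compact and open subsets of $2^\omega$ are identified with their codes and reinterpreted in extensions. Inclusions between compact sets are absolute, as are intersections of coded sequences of compact sets. The sets denoted by $M$ and $E$ below are never reinterpreted.

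### One step

The diagonalization in the next lemma is familiar from the theory of spaces with an $\omega^\omega$-base; compare [1, Theorem 6.4.1].

**Lemma 3.1.** *Let $\dot C$ be a $\mathbb D$-name for a compact subset of $2^\omega$. There are compact sets $K_{s,\sigma}$, for $s,\sigma\in\omega^{<\omega}$, such that the following hold for every $(s,f)\in\mathbb D$.*

(a) *If $F$ is compact and $(s,f)\Vdash\dot C\subseteq F$, then $K_{s,f\restriction m}\subseteq F$ for all $m$.*

(b) *If $B_m\supseteq K_{s,f\restriction m}$ is clopen for each $m$, then some extension of $(s,f)$ forces $\dot C\subseteq\bigcap_mB_m$.*

*Proof.* Let $\mathcal A_{s,\sigma}$ be the family of clopen sets $A$ such that $(s,g)\Vdash\dot C\subseteq A$ for some $g\in\omega^\omega$ extending $\sigma$. This family contains $2^\omega$ and is closed under clopen supersets. It is closed under finite intersections, because the pointwise maximum of two extensions of $\sigma$ extends $\sigma$.

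Put $K_{s,\sigma}=\bigcap\mathcal A_{s,\sigma}$. By compactness, a clopen set contains $K_{s,\sigma}$ if and only if it belongs to $\mathcal A_{s,\sigma}$.

(a) Every clopen superset of $F$ belongs to $\mathcal A_{s,f\restriction m}$, as witnessed by $f$.

(b) Choose $f_m$ extending $f\restriction m$ with $(s,f_m)\Vdash\dot C\subseteq B_m$. Put
$$f^*(n)=\max\{f(n),f_0(n),\dots,f_n(n)\}.$$
Since $f_m(n)=f(n)$ for $m>n$, we have $f^*\ge f_m$ pointwise for every $m$. Hence $(s,f^*)$ extends $(s,f)$ and every $(s,f_m)$. ∎

### The iteration

Let $V$ be the ground model, and let $E\in V$ be a subset of $2^\omega$. In an extension of $V$, call a compact set $C$ *$V$-separated from $E$* if $C\subseteq F$ for some compact set $F$ coded in $V$ with $F\cap E=\emptyset$.

The following proposition is the main step. We only need it for singletons, but the induction requires arbitrary compact sets.

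**Proposition 3.2.** *In $V$, let $M\subseteq2^\omega$ be Menger, let $\delta$ be an ordinal, and let $\dot C$ be a $\mathbb P_\delta$-name for a compact subset of $2^\omega$. Then there is, in $V$, a countable $E\subseteq M$ such that $\mathbb P_\delta$ forces:*
$$\text{if $\dot C$ is $V$-separated from $E$, then $\dot C$ is $V$-separated from $M$.}$$

*Proof.* Say that such an $E$ *works for* $\dot C$. Any larger countable subset of $M$ also works. So if each of countably many names has a set that works for it, then one set works for all of them. We argue by induction on $\delta$.

**Case $\delta=0$.** If $C$ meets $M$, let $E$ consist of one point of $C\cap M$. Otherwise let $E=\emptyset$.

**Case $\operatorname{cf}(\delta)>\omega$.** By ccc, the code of $\dot C$ has a $\mathbb P_\alpha$-name for some $\alpha<\delta$. Apply the induction hypothesis and absoluteness of inclusion.

**Case $\operatorname{cf}(\delta)=\omega$.** Fix ordinals $\alpha_n$ increasing to $\delta$. Let $\dot C_n$ be a $\mathbb P_{\alpha_n}$-name for
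$$C_n=\bigcap\{A\text{ clopen}:\ p\Vdash_{\mathbb P_\delta}\dot C\subseteq A\text{ for some }p\in G_{\alpha_n}\}.$$
Then $\mathbb P_\delta$ forces $\dot C\subseteq\dot C_n$. Choose $E$ working for all the $\dot C_n$.

Suppose that in $V[G_\delta]$ we have $C\subseteq F$, where $F$ is compact, coded in $V$, and disjoint from $E$. Some $p\in G_\delta$ forces $\dot C\subseteq F$, and $p\in G_{\alpha_n}$ for some $n$. Every clopen superset of $F$ then occurs in the intersection defining $C_n$, so $C_n\subseteq F$. Thus $C_n$ is $V$-separated from $E$, and hence from $M$. So is its subset $C$.

**Case $\delta=\alpha+1$.** In $V[G_\alpha]$, regard $\dot C$ as a $\mathbb D$-name and apply Lemma 3.1. Let $\dot K_{s,\sigma}$ be $\mathbb P_\alpha$-names for the resulting compact sets. Choose $E$ working for all the $\dot K_{s,\sigma}$. We show that $E$ works for $\dot C$.

First work in $V$. For each $s,\sigma$, consider the open set of those $p\in\mathbb P_\alpha$ for which there is a compact $L$ disjoint from $M$ with $p\Vdash\dot K_{s,\sigma}\subseteq L$. Take a maximal antichain in this set, and choose one such $L$ for each of its members. By ccc, only countably many sets are chosen altogether. Taking finite unions, we obtain in $V$ an increasing sequence $(L_i)_{i\in\omega}$ of compact sets disjoint from $M$ such that $\mathbb P_\alpha$ forces:
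$$\text{every $\dot K_{s,\sigma}$ that is $V$-separated from $M$ is contained in some $L_i$.}\tag{$*$}$$
By Lemma 2.2(a), applied in $V$, there are clopen sets $A_i\supseteq L_i$ such that all the compact sets
$$N_j=\bigcap_{i\ge j}A_i$$
are disjoint from $M$. These sets are coded in $V$.

Now work in $V[G_\alpha]$. Suppose $(s,f)\Vdash\dot C\subseteq F$, where $F$ is compact, coded in $V$, and disjoint from $E$. By density, it suffices to find an extension of $(s,f)$ forcing that $\dot C$ is $V$-separated from $M$.

By Lemma 3.1(a), each $K_{s,f\restriction m}$ is contained in $F$. It is therefore $V$-separated from $E$, and hence from $M$. By $(*)$, there is a strictly increasing $g\in\omega^\omega\cap V[G_\alpha]$ with $K_{s,f\restriction m}\subseteq L_{g(m)}$ for all $m$. Put
$$B_m=\bigcap_{g(m)\le i<g(m+1)}A_i.$$
The set $B_m$ is clopen, and it contains $L_{g(m)}$ because the $L_i$ increase. By Lemma 3.1(b), some extension of $(s,f)$ forces
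$$\dot C\subseteq\bigcap_mB_m=N_{g(0)}.$$
Although $g$ need not belong to $V$, the set $N_{g(0)}$ is coded in $V$, and it is disjoint from $M$. This completes the induction. ∎

### Proof of Theorem A

Write $V_\beta=V[G_\beta]$ and $W=V_\kappa$. The hypothesis gives $\kappa>\omega_1$ and $\kappa^{\aleph_0}=\kappa$. We use the following standard facts about the iteration.

- For $\beta<\kappa$ there are fewer than $\kappa$ nice $\mathbb P_\beta$-names for reals.
- If $\alpha\le\kappa$ has uncountable cofinality, every real of $V_\alpha$ lies in some $V_\beta$ with $\beta<\alpha$.
- $W$ is an extension of each $V_\alpha$ by a finite support iteration of Hechler forcing.
- Dominating reals and Cohen reals are added cofinally often, so $W$ satisfies $\operatorname{add}(\mathcal M)=\mathfrak b=\mathfrak c=\kappa$ (see [3]).

**(1)** We begin with a reflection argument of the kind used in [6, 8, 10]. In $W$, let $X$ be Hurewicz, let $M$ be Menger, and suppose $X\cap M=\emptyset$. Make the following choices in $W$:

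(i) for each compact set meeting $M$, a point of $M$ in it;

(ii) for each array for $M$ of open subsets of $2^\omega$, a Menger witness on $M$;

(iii) for each sequence $(e_i)_{i\in\omega}$ in $M$, a sequence of compact sets that covers $X$ and omits every $e_i$.

The choice in (iii) is possible by Lemma 2.2(b). All arguments and values of these three choice functions are coded by reals.

Let $\dot M$ be a name for $M$. In $V$, for each nice name $\dot r$ for an element of $2^\omega$, fix a maximal antichain in $\mathbb P_\kappa$ deciding "$\dot r\in\dot M$". These antichains are countable.

By regularity of $\kappa$, for each $\beta<\kappa$ there is $\gamma(\beta)<\kappa$ with two properties. First, the three choice functions send arguments coded in $V_\beta$ to values coded in $V_{\gamma(\beta)}$. Second, the antichains fixed for $\mathbb P_\beta$-names are contained in $\mathbb P_{\gamma(\beta)}$. Choose $\alpha<\kappa$ of cofinality $\omega_1$ closed under $\gamma$. Then $V_\alpha$ is closed under the three choice functions.

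Put $M_\alpha=M\cap V_\alpha$. This set consists of the values $\dot r^{G_\alpha}$, where $\dot r$ is a nice $\mathbb P_\beta$-name for some $\beta<\alpha$ and some $p\in G_\alpha$ forces $\dot r\in\dot M$ in $\mathbb P_\kappa$. Hence $M_\alpha\in V_\alpha$. By (i),
$$\text{a compact set coded in $V_\alpha$ and disjoint from $M_\alpha$ is disjoint from $M$.}\tag{$**$}$$

By $(**)$, every array for $M_\alpha$ coded in $V_\alpha$ is an array for $M$. By (ii), it has a Menger witness in $V_\alpha$. Thus $M_\alpha$ is Menger in $V_\alpha$.

Now let $x\in X$. Apply Proposition 3.2 over the ground model $V_\alpha$ to $M_\alpha$ and a name for $\{x\}$. We obtain a set $E\subseteq M_\alpha$ that belongs to $V_\alpha$ and is countable there. By (iii), or trivially if $E=\emptyset$, the set $\{x\}$ is $V_\alpha$-separated from $E$. Hence it is $V_\alpha$-separated from $M_\alpha$. By $(**)$, the point $x$ lies in a compact set coded in $V_\alpha$ and disjoint from $M$.

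There are fewer than $\kappa=\mathfrak b$ compact sets coded in $V_\alpha$. This proves (1).

**(2)** For sets of reals, combine (1) with Lemma 2.3(a) and (c). The general case follows from Lemmas 2.1 and 2.4.

**(3)** By (2), Hurewicz sets are productively Menger. Since $\mathfrak b=\mathfrak d$, productively Menger sets are productively Hurewicz, by [11, Theorem 4.8] or by Theorem C, whose proof does not use Theorem A. Productively Hurewicz sets are Hurewicz. ∎

## 4. Proof of Theorem B

A space is *Rothberger* if from any sequence of open covers one can choose one member of each cover so that the chosen sets form a cover. Rothberger spaces are Menger.

Assume $\mathfrak p=\mathfrak c$. Then $\mathfrak b=\operatorname{cov}(\mathcal M)=\mathfrak c$, so every set of reals of size less than $\mathfrak c$ is Rothberger [3, 4]. We use Bell's theorem [2]: given fewer than $\mathfrak p$ dense subsets of a $\sigma$-centered poset, there is a filter meeting them all.

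In Step 1 we build a tower that is Rothberger in all finite powers. It replaces the ground model tower of [10, Section 3], which was made Menger by Cohen forcing. The passage from $Y$ to $X$ in Step 2 is taken from that paper.

### Step 1: the set $Y$

Enumerate $[\omega]^\omega$ as $\{d_\alpha:\alpha<\mathfrak c\}$. Enumerate as $(k_\alpha,(\mathcal V^\alpha_n)_{n\in\omega})$, $\alpha<\mathfrak c$, all pairs consisting of an integer $k\ge1$ and a sequence of families of clopen subsets of $\mathcal P(\omega)^k$.

We construct sets $y_\alpha\in[\omega]^\omega$ and open sets $W_\alpha\subseteq\mathcal P(\omega)^{k_\alpha}$. Writing
$$Y_\alpha=\{y:y=^*y_\xi\text{ for some }\xi<\alpha\},$$
we require:

(a) for $\xi<\alpha$, we have $y_\alpha\subseteq^*y_\xi$, and $y_\xi\setminus y_\alpha$ is infinite;

(b) for $\xi<\alpha$, the set $y_\alpha$ misses infinitely many of the intervals $[d_\xi(i),d_\xi(i+1))$;

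(c) $(Y_{\alpha+1})^{k_\xi}\subseteq W_\xi$ for all $\xi\le\alpha$;

(d) if every $\mathcal V^\alpha_n$ covers $(Y_{\alpha+1})^{k_\alpha}$, then $W_\alpha=\bigcup_nO_n$ for some sets $O_n\in\mathcal V^\alpha_n$.

Once $y_\alpha$ is chosen, we have $|Y_{\alpha+1}|<\mathfrak c$. If the hypothesis of (d) holds, the Rothberger property gives a set $W_\alpha\supseteq(Y_{\alpha+1})^{k_\alpha}$ of the required form. Otherwise let $W_\alpha$ be the whole space. It remains to choose $y_\alpha$.

Let $y_0=\omega$, and suppose $\alpha>0$. The family $Y_\alpha$ consists of infinite sets and is closed under finite intersections and finite modifications. By (c) at the earlier stages, $(Y_\alpha)^{k_\xi}\subseteq W_\xi$ for all $\xi<\alpha$.

Order $\mathbb Q=\omega\times Y_\alpha$ by
$$(n',z')\le(n,z)\iff n'\ge n,\quad z'\subseteq z,\quad z'\cap n=z\cap n.$$
Finitely many conditions with the same $n$ and the same $z\cap n$ have a common extension, so $\mathbb Q$ is $\sigma$-centered. For a filter $H\subseteq\mathbb Q$ put $y_H=\bigcup\{z\cap n:(n,z)\in H\}$. Then $y_H\subseteq z$ and $y_H\cap n=z\cap n$ for all $(n,z)\in H$.

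Call an open set $O\subseteq\mathcal P(\omega)$ *large* if every condition $(n,z)$ has an extension $(n,z')$ with $z'\in O$. If $O$ is large, then the conditions $(n,z)$ with $\{y:y\cap n=z\cap n\}\subseteq O$ are dense. The following open sets are large, for all $m\in\omega$ and $\xi<\alpha$:

1. $\{y:y\not\subseteq m\}$.
2. $\{y:y_\xi\setminus y\not\subseteq m\}$.
3. $\{y:y\cap[d_\xi(i),d_\xi(i+1))=\emptyset\text{ for some }i\ge m\}$.
4. $\{y:(\varphi_1(y),\dots,\varphi_{k_\xi}(y))\in W_\xi\}$, where each $\varphi_j$ is either constant with value in $Y_\alpha$, or of the form $y\mapsto y\mathbin\triangle e$ with $e$ finite.

Indeed, the sets in 1 and 4 contain $Y_\alpha$. To enter a set in 2 or 3, delete from $z$ a suitable finite set above $n$.

There are fewer than $\mathfrak c$ sets on this list. Also, for each $\xi<\alpha$, the conditions $(n,z)$ with $z\subseteq^*y_\xi$ are dense. By Bell's theorem there is a filter $H$ such that $y_\alpha:=y_H$ belongs to all the listed sets and is almost contained in every $y_\xi$, $\xi<\alpha$. The sets in 1 make $y_\alpha$ infinite. Those in 2 and 3 give (a) and (b), and those in 4 give (c) for $\xi<\alpha$. This completes the construction.

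Let $Y=\bigcup_{\alpha<\mathfrak c}Y_\alpha$. By (c), $Y^{k_\xi}\subseteq W_\xi$ for all $\xi$. Every open cover of $Y^k$ is refined by a cover consisting of traces of clopen sets. So (d) shows that all finite powers of $Y$ are Rothberger.

### Step 2: the set $X$

For each $\alpha$ choose an infinite set $e_\alpha\subseteq y_\alpha\setminus y_{\alpha+1}$ such that $(y_\alpha\setminus y_{\alpha+1})\setminus e_\alpha$ is infinite and $d_\alpha\le^*e_\alpha$. Put
$$x_\alpha=y_\alpha\setminus e_\alpha,\qquad X=[\omega]^{<\omega}\cup\{x_\alpha:\alpha<\mathfrak c\}.$$
Modulo finite sets, $x_\alpha$ lies strictly between $y_{\alpha+1}$ and $y_\alpha$. Hence no member of $X$ is almost equal to a member of $Y$. The continuous map $(x,y)\mapsto x\mathbin\triangle y$ therefore sends $X\times Y$ into $[\omega]^\omega$. Its image contains every $e_\alpha$, so it is dominating. Thus $X\times Y$ is not Menger.

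Next we check that $X$ is productively Hurewicz. For unbounded towers this is due to Miller, Tsaban and Zdomskyy [7], and Lemma 2.3 gives a short proof. By that lemma, it suffices to show that for every Hurewicz set $M$ disjoint from $X$, the set $X$ is covered by fewer than $\mathfrak b$ compact sets disjoint from $M$.

We have $M\subseteq[\omega]^\omega$. The function $n\mapsto\min(z\setminus n)$ depends continuously on $z\in M$, so all these functions are $\le^*$-bounded by a single $h$. Choose $\xi$ with $d_\xi(i+1)>h(d_\xi(i))$ for all $i$. Then every $z\in M$ meets all but finitely many of the intervals $[d_\xi(i),d_\xi(i+1))$.

By (b), the $\sigma$-compact set $\{z:z\subseteq^*y_{\xi+1}\}$ is disjoint from $M$. It contains $[\omega]^{<\omega}$ and all $x_\alpha$ with $\alpha>\xi$. Fewer than $\mathfrak b$ points of $X$ remain, and we cover them by singletons.

### Step 3: the ultrafilter

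Enumerate all arrays for $Y$ as $(U^\alpha_{n,k})$, $\alpha<\mathfrak c$, and write $I^\alpha_h$ for the corresponding sets $I_h$. We choose functions $h_\alpha$ recursively so that every finite intersection of sets $I^\alpha_{h_\alpha}(y)$, with $\alpha<\mathfrak c$ and $y\in Y$, is infinite. Then $Y$ is $\mathcal U$-Menger for any free ultrafilter $\mathcal U$ containing all these sets.

At stage $\alpha$, fix $r\ge0$, $l\ge1$, and $\xi_1,\dots,\xi_r<\alpha$, with repetitions allowed. Let $O_{m,k}$ be the set of tuples $(u_1,\dots,u_r,v_1,\dots,v_l)\in Y^{r+l}$ for which there is $n\ge m$ with
$$n\in I^{\xi_i}_{h_{\xi_i}}(u_i)\ \text{ for all }i,\qquad v_1,\dots,v_l\in\bigcup_{k'\le k}U^\alpha_{n,k'}.$$
These sets are open, and by the induction hypothesis they form an array for $Y^{r+l}$. Let $h$ be an increasing Menger witness for this array. Since $k\le h(m)$ and $m\le n$ imply $k\le h(n)$, the set
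$$\bigcap_iI^{\xi_i}_{h_{\xi_i}}(u_i)\cap\bigcap_jI^\alpha_h(v_j)$$
is infinite for every tuple. There are fewer than $\mathfrak b$ choices of $r,l,\xi_1,\dots,\xi_r$. Let $h_\alpha$ be a $\le^*$-bound for the corresponding functions $h$. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Assume $\mathfrak b=\mathfrak d$. Then $\mathfrak d$ is regular, and there is a $\le^*$-increasing dominating sequence $(d_\alpha)_{\alpha<\mathfrak d}$ in $[\omega]^\omega$. The implication $(3)\Rightarrow(1)$ is trivial.

**$(1)\Rightarrow(2)$.** This extends an idea of [11, Theorem 2.7], where the concentration is on a countable set. Suppose that distinct points $a_\alpha\in X$, $\alpha<\mathfrak d$, form a set that is $\mathfrak d$-concentrated on a Menger set $M$ disjoint from $X$. Put
$$Y=(M\times2^\omega)\cup\{(a_\alpha,d_\alpha):\alpha<\mathfrak d\}\subseteq2^\omega\times2^\omega.$$

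We claim that $Y$ is Menger. Take an array for $Y$ of open subsets of $2^\omega\times2^\omega$, and a Menger witness $h_0$ on $M\times2^\omega$. The set
$$\{z\in2^\omega\times2^\omega:I_{h_0}(z)\text{ is finite}\}$$
is $\sigma$-compact and disjoint from $M\times2^\omega$. Its projection to the first coordinate is $\sigma$-compact and disjoint from $M$, so it contains fewer than $\mathfrak d$ of the $a_\alpha$. Thus $h_0$ fails at fewer than $\mathfrak d$ points of $Y$. These points form a Menger set, with some witness $h_1$. Then $\max(h_0,h_1)$ is a witness on $Y$.

Since $X\cap M=\emptyset$, the closed subset $\{(x,(x',d))\in X\times Y:x=x'\}$ of $X\times Y$ equals $\{(a_\alpha,(a_\alpha,d_\alpha)):\alpha<\mathfrak d\}$. It projects onto a dominating set. So $X\times Y$ is not Menger.

**$(2)\Rightarrow(3)$.** Let $Y\subseteq2^\omega$ have $\mathsf P$. Fix an array for $X\times Y$, and let $M$ be the Menger set from Lemma 2.3.

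Observe that if $|J|=\mathfrak d$ and $(x_\alpha)_{\alpha\in J}$ is a family in $X$, then some compact set disjoint from $M$ contains $x_\alpha$ for $\mathfrak d$ many $\alpha\in J$. If one value is taken $\mathfrak d$ times, use its singleton. Otherwise there are $\mathfrak d$ distinct values, by regularity, and (2) applies.

Suppose the array has no $\mathsf P$-witness on $X\times Y$. For each $\alpha<\mathfrak d$ choose a finite $a_\alpha\subseteq X$ such that $d_\alpha$ is not a witness on $a_\alpha\times Y$. There is $r$ such that $|a_\alpha|=r$ for $\mathfrak d$ many $\alpha$. Apply the observation $r$ times, shrinking the index set each time, and take the union of the resulting compact sets. This gives a compact $F$ disjoint from $M$ with $a_\alpha\subseteq F$ for cofinally many $\alpha$.

By Lemma 2.3(b), there is a witness $h$ on $F\times Y$. Choose $\alpha$ with $a_\alpha\subseteq F$ and $h\le^*d_\alpha$. Then $d_\alpha$ is a witness on $a_\alpha\times Y$, a contradiction.

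**Condition (4).** Lemma 2.3 gives $(4)\Rightarrow(3)$. Now assume $\mathfrak b=\mathfrak c$, and suppose that (4) fails for $M$. List the compact sets disjoint from $M$ as $F_\xi$, $\xi<\mathfrak c$, allowing repetitions. Singletons of $X$ are among these sets, so we can recursively choose
$$a_\alpha\in X\setminus\Big(\bigcup_{\xi\le\alpha}F_\xi\cup\{a_\xi:\xi<\alpha\}\Big),\qquad\alpha<\mathfrak c.$$
The set $\{a_\alpha:\alpha<\mathfrak c\}$ is $\mathfrak d$-concentrated on $M$, so (2) fails.

**Hereditarily Lindelöf spaces.** Let $X$ be productively Menger in this class, and let $Y$ be a hereditarily Lindelöf space with $\mathsf P$. Then $X\times Y$ is Menger, and hence Lindelöf.

Let $X',Y'$ be sets of reals that are cusco images of $X,Y$, and let $\Phi$ be the map giving $X'$. For every Menger set of reals $Z$, the space $X'\times Z$ is the image of the Menger space $X\times Z$ under the cusco map $(x,z)\mapsto\Phi(x)\times\{z\}$. Thus $X'$ is productively Menger. The set $Y'$ has $\mathsf P$ by Lemma 2.1, so $X'\times Y'$ has $\mathsf P$ by $(1)\Rightarrow(3)$. By Lemma 2.4, $X\times Y$ has $\mathsf P$. ∎
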